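# Finite quasiparticle lifetimes and absence of spectral gaps in the B-DMFT of the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exact properties of the momentum resolved spectral function of the Bose-Hubbard model on the simple cubic lattice within the bosonic dynamical mean-field theory (B-DMFT). The impurity problem is treated without approximation and without numerical analytic continuation. The results hold for every stable solution, normal or superfluid, at any interaction $U>0$ and temperature $T>0$. The self-energy is dissipative at almost every frequency that carries spectral weight. For almost every momentum the spectral function is absolutely continuous, so that quasiparticles decay even in the Mott regime. In a fixed frequency window away from zero, peaks higher than $\Lambda$ carry a weight of at most $C/\ln\Lambda$. The Mott gap is filled at every momentum. Stable solutions are shown to exist at small hopping.

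## I. Introduction

Bragg spectroscopy gives access to the excitation energies and line shapes of bosons in optical lattices [1,2]. Strong-coupling theory predicts sharp particle and hole bands for these systems [3], and the B-DMFT [4,5] extends the description to all couplings. Panas *et al.* [6] obtained its spectral function $A(\mathbf k,\omega)$ at $T>0$ from quantum Monte Carlo data by maximum entropy continuation. They found broadened quasiparticles in the superfluid. Deep in the Mott regime they found two bands separated by a gap, with widths set by the resolution of the continuation. The intrinsic damping there remained undetermined.

Later real-frequency calculations used the non-crossing approximation [7] or a finite reference system [8]. Damping rates of the weakly interacting gas are known in perturbation theory [9]. On the rigorous side, Cancès, Kirsch and Perrin-Roussel proved that the fermionic DMFT equations have solutions when the impurity is solved to second order [10]. Narnhofer, Requardt and Thirring showed that undamped quasiparticles in a thermal state cannot scatter, provided correlations decay sufficiently [11]. Their theorem does not exclude such quasiparticles in a given model. We know of no nonperturbative proof of damping within DMFT.

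In this paper we give such a proof for the B-DMFT. We answer three questions:

(i) Can the imaginary part of the self-energy vanish on part of a band?

(ii) Are there undamped quasiparticles, and how much weight can lie in very narrow peaks?

(iii) Does a true gap survive at $T>0$?

We use the incoming and outgoing fields of quantum Langevin theory [12] and the separation of impurity scattering into elastic and inelastic parts [13]. The idea that an undamped thermal mode cannot scatter comes from Ref. [11], and the conclusion resembles Aks' theorem that scattering implies production [14]. The new step is to show that elastic scattering on a set of frequencies of positive measure forces an analytic response function to vanish identically. Its high-frequency limit then gives $U=0$.

Section II defines the solutions and constructs the scattering fields. Section III contains the results and Section IV a summary. The appendices supply uniform bounds, causality and existence.

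## II. Model and method

We consider
$$H_{\rm BH}=-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+{\rm h.c.})-\mu\sum_i n_i+\frac U2\sum_i n_i(n_i-1)$$
on the simple cubic lattice, with $t,U>0$ and $T=1/\beta>0$. The free band $\epsilon_{\mathbf k}$ fills $[-W,W]$, where $W=6t$, and has density of states $D(\epsilon)$. Time is denoted by $s$.

### A. The impurity model

With the Nambu vector $q=(b,b^\dagger)^T$, the impurity Hamiltonian for a finite bath is
$$H=-\mu n+\frac U2n(n-1)-(\bar hb+hb^\dagger)+q^\dagger\Phi+\sum_lE_la_l^\dagger a_l,\qquad \Phi=\sum_l(V_la_l+\tilde V_la_l^\dagger).\tag{1}$$
Here $E_l>0$, $V_l\in\mathbb C^2$, $\tilde V_l=\sigma_1\bar V_l$, and $h$ is the condensate field. The Gibbs state is $\rho$. Finite-bath operator identities are understood on the Schwartz space.

The hybridization and Green functions are the matrices
$$\Delta(z)=\sum_l\Big[\frac{V_lV_l^\dagger}{z-E_l}-\frac{\tilde V_l\tilde V_l^\dagger}{z+E_l}\Big]=\int\frac{dJ(\omega)}{z-\omega},\qquad G(z)=\int\frac{dA(\omega)}{z-\omega},$$
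where $\langle[q(s),q^\dagger]\rangle=\int e^{-i\omega s}dA(\omega)$. Both $\omega\,dJ$ and $\omega\,dA$ are positive semidefinite. We write $G(i\omega_0)$ for the connected Matsubara function at zero frequency. The self-energy is defined by
$$Z(z):=G(z)^{-1}+\Delta(z)=z\sigma_3+\mu-\Sigma(z).$$

### B. Self-consistency

The lattice Green function is $G_\epsilon(z)=(Z(z)-\epsilon)^{-1}$ at $\epsilon=\epsilon_{\mathbf k}$. With $g(\zeta)=\int D(\epsilon)(\zeta-\epsilon)^{-1}d\epsilon$, the self-consistency condition reads
$$G=\int D(\epsilon)G_\epsilon\,d\epsilon=g(Z).\tag{2}$$

**Definition.** A *stable solution* consists of $h$, $\Delta(i\omega_n)$ and $G(i\omega_n)$ with the following properties.

- **(S1)** $\Delta$ and $G$ are the limits, at each Matsubara frequency, of those of a sequence of finite baths with $\sum_l|V_l|^2(E_l+E_l^{-1})$ bounded.
- **(S2)** Equation (2) holds at each Matsubara frequency.
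- **(S3)** $Z(i\omega_0)<-W$. That is, the static susceptibility is finite and positive for every $\mathbf k$.

The solution is *normal* if $h=0$ and each $V_l$ has only one nonzero component. All Nambu matrices are then diagonal.

Condition (S1) is the Hamiltonian representation of the impurity action that is also used in Ref. [6]. We never use the equation that fixes $h$, so the results hold for any condensate field. Constants $c,C>0$ may depend on the solution and on a compact interval $I\subset\mathbb R\setminus\{0\}$.

We need some standard function theory [15]. Cauchy transforms of finite measures and Herglotz functions are of *bounded type*, meaning quotients of bounded analytic functions on ${\rm Im}\,z>0$. A nonzero function of bounded type has finite boundary values almost everywhere (a.e.), and the logarithm of their modulus is locally integrable. In particular it cannot vanish on a set of positive measure. Nor can it vanish at all $i\omega_n$. Below, a real argument $\omega$ means $\omega+i0$.

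Put $\varrho(\epsilon)=D(\epsilon)/|g(\epsilon+i0)|^2$ and $d(s)=\int D(\epsilon)e^{-i\epsilon s}d\epsilon$. The function $d$ is the cube of the zeroth Bessel function of $2ts$, so
$$|d(s)|+|d'(s)|\le Ce^{W|{\rm Im}\,s|}(1+|s|)^{-3/2}.\tag{3}$$
Hence $g$ is bounded and continuous up to either side of the band. It has no zeros there, because $D>0$ inside the band and ${\rm Re}\,g\ne0$ at the edges. Thus $cD\le\varrho\le CD$.

**Lemma 1.** *For a stable solution, Eq. (2) holds for all ${\rm Im}\,z>0$, and:*

*(a) $G_\epsilon(z)=\int dA_\epsilon(\omega)/(z-\omega)$ with $\omega\,dA_\epsilon\ge0$. The weight of $A_\epsilon$ in $I$ is bounded uniformly in $\epsilon$.*

*(b) $G$ and $\Delta$ are bounded, so $A$ and $J$ have bounded densities. Moreover $A=\int DA_\epsilon\,d\epsilon$ and $J=\int\varrho A_\epsilon\,d\epsilon$. Hence $c\,\omega J(\omega)\le\omega A(\omega)\le C\omega J(\omega)$.*

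*(c) For a.e. $\omega$, the damping matrix $\Gamma=\frac{i}{2\pi}(\Sigma-\Sigma^\dagger)$ obeys $\omega\Gamma\ge0$ and*
$$A=G(J+\Gamma)G^\dagger.\tag{4}$$
*With $\pm$ the sign of $\omega$, the matrix $e^{iZ(\omega)s}$ is a contraction for $\pm s\ge0$, and*
$$G=-i\int_0^{\pm\infty}e^{iZs}d(s)\,ds,\qquad \Delta G=G\Delta=\int_0^{\pm\infty}e^{iZs}d'(s)\,ds.\tag{5}$$

The proof is in Appendix B. We write $A(\mathbf k,\omega)$ for the matrix $A_{\epsilon_{\mathbf k}}$. Its 11 element is the spectral function computed in Ref. [6], and $A_{22}(\mathbf k,\omega)=-A_{11}(\mathbf k,-\omega)$.

### C. Real-time fields and perturbed states

Let $\mathcal P$ be the span of $\Phi_1$, $\Phi_2$ and the polynomials of degree at most three in $b,b^\dagger$. It contains $\dot b$ and $\dot b^\dagger$, because
$$i\dot b=-\mu b+Ub^\dagger bb+\Phi_1-h.\tag{6}$$
Appendix A shows that $\langle n^3\rangle$, $\langle O^\dagger O+OO^\dagger\rangle$ and $\langle[O^\dagger,[H,O]]\rangle$ are bounded along the sequence of baths for each $O\in\mathcal P$. We take limits along a fixed free ultrafilter, so that every bounded sequence converges.

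Let $\mathcal E$ be the Hilbert space generated by the operators $O(s)$, $O\in\mathcal P$, with norm
$$\|O\|^2=\lim\langle O^\dagger O+OO^\dagger\rangle$$
and scalar product $(\cdot|\cdot)$. The bound on the double commutator makes $s\mapsto O(s)$ equicontinuous. Time integrals therefore commute with the limit, and $O(s)=e^{isL}O$ with $L$ self-adjoint. We denote the support of the spectral measure of $O$ by ${\rm Sp}\,O$.

For a uniformly bounded sequence $X$ of operators, one for each bath, define
$$\langle O\rangle_X=\lim{\rm Tr}(\rho^{1/2}X\rho^{1/2}O),\qquad C_X(O,O')=\langle[O,O']\rangle_X.$$
For $X\ge0$ this is a perturbed, unnormalized state. We call $X$ *centered* if $\langle1\rangle_X=0$. The Cauchy-Schwarz inequality for Hilbert-Schmidt operators gives
$$|\langle O\rangle_X|\le\|X\|_{\rm op}\|O\|,\qquad|C_X(O,O')|\le\|X\|_{\rm op}\|O\|\,\|O'\|,\tag{7}$$
so both extend to $\mathcal E$. Detailed balance gives
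$$C_1(O^\dagger,O')=(O|\tanh(\beta L/2)O').\tag{8}$$

The next lemma is where $T>0$ is essential.

**Lemma 2.** *Let $O$ lie in the closed span of the time translates of polynomials of degree at most two. If $\langle O\rangle_X=0$ for all $X$, then $O=0$. If this holds for all centered $X$, then $O$ is a constant.*

*Proof.* By the bound on $\langle n^3\rangle$, a quadratic polynomial differs in norm from its compression to $n\le N$ by at most $CN^{-1/2}$. Thus $O$ can be approximated in norm by bounded sequences $Y$. The form ${\rm Tr}(\rho^{1/2}Y^\dagger\rho^{1/2}O)$ is continuous in this norm, and its limit is $\langle O\rangle_{Y^\dagger}=0$. Letting $Y\to O$ gives $(O|[2\cosh(\beta L/2)]^{-1}O)=0$, hence $O=0$. For the second claim apply the first to $O-\langle O\rangle_1$. ∎

For $u:\mathbb R\to\mathbb C^2$ put $q[u]=\sum_\alpha u_\alpha(L)q_\alpha^\dagger$, and define $\Phi[u]$ likewise. For Schwartz functions,
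$$q[u]=\int q^\dagger(s)\check u(s)\,ds,\qquad\check u(s)=\int e^{-i\omega s}u(\omega)\frac{d\omega}{2\pi}.$$
By (8), $\|q[u]\|^2=\int u^\dagger dS\,u$. Here $S$ is a finite matrix measure, equal to $\coth(\beta\omega/2)A(\omega)\,d\omega$ away from zero.

### D. Incoming and outgoing fields

Let $\mathcal U$ be the space of bounded measurable $u:\mathbb R\to\mathbb C^2$ with compact support in $\mathbb R\setminus\{0\}$.

**Lemma 3.** *There are linear maps ${\rm in},{\rm out}:\mathcal U\to\mathcal E$ with $f(L)\,{\rm in}[u]={\rm in}[fu]$ for bounded Borel $f$, such that:*

*(a) ${\rm out}[u]-{\rm in}[u]=2\pi i\,q[Ju]$, and $\|{\rm in}[u]\|^2=\|{\rm out}[u]\|^2=\int\coth(\beta\omega/2)\,u^\dagger Ju\,d\omega$.*

*(b) $C_X({\rm in}[u],{\rm in}[u'])=C_X({\rm out}[u],{\rm out}[u'])=0$ for centered $X$.*

*(c) Let $O\in\mathcal P$, and suppose that $X$ is centered or that $O$ does not contain $\Phi$. Then*
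$$C_X(O,{\rm in}[u])=\int R(\omega)J(\omega)u(\omega)\,d\omega,\qquad R(z)=\int\frac{dm(\nu)}{z-\nu},\tag{9}$$
*where $m(E)=C_X(O,1_E(L)q^\dagger)$ is a finite row-vector measure. The function $R$ belongs to $L^2(I)$, and $iyR(iy)\to\langle[O,q^\dagger]\rangle_X$ as $y\to\infty$.*

*Proof.* The bath equations of motion are linear. Integrating them from time $s_0$ gives
$$\Phi(s)=\xi_{s_0}(s)-i\int_{s_0}^sK(s-s')q(s')\,ds',\qquad K(s)=\int e^{-i\omega s}dJ(\omega).$$
The field $\xi_{s_0}$ is linear in the bath operators at time $s_0$, and $[\xi_{s_0}(s),\xi_{s_0}^\dagger(s')]=K(s-s')$.

Take $u$ smooth at first. Smear the adjoint equation with $\check u$ and pass to the limit of the baths, in which $K$ converges boundedly. Writing the integration range as $\theta(s-s')-\theta(s_0-s')$, we obtain
$$\xi_{s_0}[u]=\Phi[u]-q[\Delta^\dagger u]+2\pi i\,q[P_{s_0}Ju].\tag{10}$$
Here $P_{s_0}$ cuts off the inverse Fourier transform at times later than $s_0$:
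$$(P_{s_0}f)(\nu)=\frac1{2\pi i}\int\frac{e^{i(\nu-\omega)s_0}f(\omega)}{\nu-\omega-i0}\,d\omega.$$

As $s_0\to-\infty$, $P_{s_0}Ju$ tends to zero in $L^2(\mathbb R)$. By the Riemann-Lebesgue lemma it also tends to zero boundedly near $\nu=0$. Hence it tends to zero in $L^2(S)$. In the same way it tends to $Ju$ as $s_0\to+\infty$. Since $\Delta^\dagger-\Delta=2\pi iJ$, the two limits of (10) are
$${\rm in}[u]=\Phi[u]-q[\Delta^\dagger u],\qquad{\rm out}[u]=\Phi[u]-q[\Delta u].$$

The commutators of $\xi_{s_0}$ are numbers. This and (7) give (b), and with (8) they give the norms in (a). The norms allow us to extend both maps to $\mathcal U$ by continuity.

For (c) take $s_0=0$. The commutator of $O$ with $\xi_0[u]$ is a number, and it vanishes if $O$ contains no $\Phi$. Thus
$$C_X(O,{\rm in}[u])=-2\pi i\int dm\,P_0Ju,$$
which is (9). By (7), $m$ has a square integrable density with respect to ${\rm tr}\,S$. It therefore has an $L^2$ density near $I$, and $R\in L^2(I)$. Its total mass is $\langle[O,q^\dagger]\rangle_X$. ∎

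For $X=1$ and $O=q_\alpha$, the function $R$ is a row of $G$. Equations (8) and (9) then give $(q[y]\,|\,{\rm in}[w])=\int\coth(\beta\omega/2)\,y^\dagger GJw\,d\omega$.

Now choose $w=u+2\pi iG^\dagger Ju$. Then
$${\rm out}[u]-{\rm in}[w]=2\pi i\big(q[Ju]-{\rm in}[G^\dagger Ju]\big).$$
With $\mathcal I=JG\Gamma G^\dagger J$, Eq. (4) yields
$$\|{\rm out}[u]-{\rm in}[w]\|^2=4\pi^2\!\int\coth\frac{\beta\omega}2\;u^\dagger\mathcal Iu\,d\omega,\qquad w^\dagger Jw=u^\dagger Ju-4\pi^2u^\dagger\mathcal Iu.\tag{11}$$
The ratio $4\pi^2u^\dagger\mathcal Iu/u^\dagger Ju$ is the inelastic fraction of the scattering in channel $u$.

## III. Results

### A. Damping

For $0<\gamma\le\frac12$, let $B_\gamma$ be the set of $\omega\in I$ at which some unit vector $u$ satisfies
$$|u^\dagger Ju|\ge\gamma^{1/32},\qquad|u^\dagger\mathcal Iu|\le\gamma.$$
These are the frequencies with an open but nearly elastic channel.

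**Theorem 1.** *For every stable solution, the Lebesgue measure of $B_\gamma$ obeys $|B_\gamma|\le C/\ln(1/\gamma)$. For a.e. real $\omega$,*
$${\rm rank}\,\Gamma(\omega)={\rm rank}\,A(\omega).$$
*For a normal solution, ${\rm Im}\,\Sigma_{11}(\omega)\neq0$ at almost every $\omega$ with $A_{11}(\omega)\ne0$.*

*Proof. Step 1: a response matrix with nonzero determinant.* For $v\in\mathbb C^2$, Eq. (6) shows that $[i\dot b,q^\dagger v]$ and $[-i\dot b^\dagger,q^\dagger v]$ equal $UQ_1$ and $UQ_2$ up to constants, where
$$Q_1=2v_1n-v_2bb,\qquad Q_2=v_1b^\dagger b^\dagger-2v_2n.\tag{12}$$

Suppose that $v$ is annihilated by all rows $\langle[O,q^\dagger]\rangle_X$ with $O\in\{\dot b,\dot b^\dagger\}$ and $X$ centered. Since $U\ne0$, Lemma 2 makes $Q_1$ and $Q_2$ constants in $\mathcal E$. So is
$$Q=v_2Q_1+v_1Q_2=v_1^2b^\dagger b^\dagger-v_2^2bb.$$
But $C_1(Q,bb)=-v_1^2\langle4n+2\rangle$ and $C_1(Q,b^\dagger b^\dagger)=-v_2^2\langle4n+2\rangle$. Both must vanish, so $v=0$.

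Two of these rows are therefore linearly independent. Fix the two corresponding pairs $(O,X)$, and stack their functions $R$ from Lemma 3 into a $2\times2$ matrix $\mathsf R(z)$. Its determinant is of bounded type. It is not identically zero, because $iy\mathsf R(iy)$ has an invertible limit. Hence
$$\ln|\det\mathsf R|\in L^1(I).\tag{13}$$

*Step 2: the response is small on $B_\gamma$.* We may assume that $\gamma$ is small. Choose $u(\omega)$ measurably on $B_\gamma$ and define $w$ as above. It is bounded, and the second identity in (11) gives
$$|Jw|\ge c\gamma^{1/32}.\tag{14}$$

Let $\varphi$ be a bounded function on $B_\gamma$. By the first identity in (11), ${\rm in}[\varphi w]$ and ${\rm out}[\varphi u]$ differ in norm by at most $C\gamma^{1/2}\|\varphi\|_2$. Lemma 3(a,b) therefore implies, for centered $X$ and all $u'\in\mathcal U$,
$$\begin{aligned}2\pi\,|C_X(q[Ju'],{\rm in}[\varphi w])|&=|C_X({\rm out}[u'],{\rm in}[\varphi w]-{\rm out}[\varphi u])|\\&\le C\gamma^{1/2}\|{\rm out}[u']\|\,\|\varphi\|_2.\end{aligned}\tag{15}$$

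Each $O\in\{\dot b,\dot b^\dagger\}$ has the form $q[i\omega e]$ with $e$ a basis vector. To approximate it, let $\Pi(\omega)$ project onto the eigenvalues of $J(\omega)$ of modulus at least $\delta^4$. Put $u'=i\omega J^{-1}\Pi e$ for $\delta\le|\omega|\le1/\delta$, and $u'=0$ elsewhere. There are three contributions to $\|O-q[Ju']\|^2$:

- The region $|\omega|<\delta$ gives at most $C\delta^2$, since $S$ is finite.
- The region $|\omega|>1/\delta$ gives at most $C\delta$, by the bound on the double commutator of $O$.
- The small eigenvalues of $J$ give at most $C\delta^4\delta^{-3}$, by Lemma 1(b).

Thus $\|O-q[Ju']\|\le C\delta^{1/2}$, while $\|{\rm out}[u']\|\le C\delta^{-7/2}$. Taking $\delta=\gamma^{1/8}$ in (7) and (15) gives
$$|C_X(O,{\rm in}[\varphi w])|\le C\gamma^{1/16}\|\varphi\|_2.$$
Since $\varphi$ is arbitrary, (9) implies
$$\|\mathsf RJw\|_{L^2(B_\gamma)}\le C\gamma^{1/16}.\tag{16}$$

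*Step 3: conclusion.* We have $|\det\mathsf R|\le\|\mathsf R\|\,|\mathsf RJw|/|Jw|$. From (14), (16) and $\mathsf R\in L^2(I)$ it follows that
$$\int_{B_\gamma}|\det\mathsf R|\,d\omega\le C\gamma^{1/32}.$$
The part of $B_\gamma$ where $|\det\mathsf R|\ge\gamma^{1/64}$ thus has measure at most $C\gamma^{1/64}$. By (13), the remaining part has measure at most $C/\ln(1/\gamma)$.

In particular, the set of frequencies lying in $B_\gamma$ for all small $\gamma$ is null. By (4) and Lemma 1(b), the range of $G\Gamma G^\dagger$ is contained in ${\rm ran}\,A={\rm ran}\,J$. If it is smaller, $G\Gamma G^\dagger$ annihilates some vector $Ju\neq0$, and $\omega$ lies in this null set. So the two ranges agree a.e. Since $G$ is invertible a.e. and $I$ is arbitrary, the remaining claims follow. ∎

### B. Line shapes

**Theorem 2.** *For every stable solution:*

*(a) For a.e. $\mathbf k$, the measure $A(\mathbf k,\cdot)$ is purely absolutely continuous. It has no $\delta$ peak, and the retarded Green function at momentum $\mathbf k$ tends to zero at long times.*

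*(b) For $\Lambda\ge2$,*
$$\int\frac{d^3k}{(2\pi)^3}\int_Id\omega\;\|A(\mathbf k,\omega)\|\;\mathbf 1\{\|A(\mathbf k,\omega)\|>\Lambda\}\le\frac C{\ln\Lambda}.$$

*Proof.* We first show that an approximate pole produces a nearly elastic channel. Let $\omega$ be a frequency at which Lemma 1(c) holds. Suppose that $|(Z(\omega)-\epsilon)x|\le\delta\le1$ for a unit vector $x$.

Then $|e^{iZs}x-e^{i\epsilon s}x|\le|s|\delta$ for $\pm s\ge0$. For a contraction $M$ and $|\lambda|=1$ one has $|M^\dagger x-\bar\lambda x|^2\le2|Mx-\lambda x|$. Insert both estimates into (5) and use (3). Up to errors $O(\delta^{1/3})$, the vector $x$ is an eigenvector of $G$, $\Delta G$ and their adjoints, with the eigenvalues of the free lattice at $\epsilon\pm i0$.

Because $\Delta$ is bounded and $|g|\ge c$ on the band, the same holds for $\Delta$ and $\Delta^\dagger$. Up to the same errors,
$$Ax=\pm D(\epsilon)x,\qquad Jx=\pm\varrho(\epsilon)x.$$
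Now $\mathcal I=J(A-GJG^\dagger)J$ and $D=|g|^2\varrho$. Therefore
$$|x^\dagger Jx|\ge cD(\epsilon)-C\delta^{1/3},\qquad|x^\dagger\mathcal Ix|\le C\delta^{1/3}.\tag{17}$$

(a) Let $\mathcal N$ consist of zero, the frequencies where Lemma 1(c) fails, and the null sets of Step 3 for a countable family of intervals covering $\mathbb R\setminus\{0\}$. The measure $A$ is absolutely continuous, so $A=\int DA_\epsilon\,d\epsilon$ shows that $A_\epsilon$ gives $\mathcal N$ no weight for a.e. $\epsilon$.

The singular part of $A_\epsilon$ is carried by points where $\|G_\epsilon(\omega+i\eta)\|\to\infty$ as $\eta\to0$. Outside $\mathcal N$ this requires $\det(Z(\omega)-\epsilon)=0$. For $|\epsilon|<W$, Eq. (17) with $\delta=0$ would then place $\omega$ in $\mathcal N$. The singular part therefore vanishes. For a.e. $\epsilon$ the measure $A_\epsilon$ is also finite, and the decay follows from the Riemann-Lebesgue lemma.

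(b) We may take $\Lambda$ large. If $\|A_\epsilon(\omega)\|>\Lambda$, then $\|G_\epsilon(\omega)\|>\pi\Lambda$, so (17) holds with $\delta=1/\Lambda$. With $\gamma=C\Lambda^{-1/3}$, either $\omega\in B_\gamma$ or $D(\epsilon)\le C\gamma^{1/32}$. The first case contributes at most $\int_{B_\gamma}|{\rm tr}A|\,d\omega\le C/\ln\Lambda$. The second contributes at most $C\gamma^{1/32}$, by Lemma 1(a). ∎

### C. Absence of gaps

**Theorem 3.** *For every stable solution, every $\mathbf k$ and every nonempty open interval $\mathcal O$, the density of $A(\mathbf k,\cdot)$ is nonzero on a subset of $\mathcal O$ of positive measure. Thus $A_{11}(\mathbf k,\cdot)$ has weight in $\mathcal O\cup(-\mathcal O)$. For a normal solution it has weight in $\mathcal O$ itself.*

We need a version of the uniqueness theorem for vectors.

**Lemma 4.** *Let $y:B\to\mathbb C^2\setminus\{0\}$ be measurable, with $|B|>0$. There are a set $B'\subset B$ of positive measure and a unit vector $v$ with the following property. If the Cauchy transform $R$ of a finite row-vector measure $m$ obeys $Ry=0$ on a subset of $B'$ of positive measure, then $m(\mathbb R)v=0$. If $y$ has a constant direction, $v$ can be taken along it.*

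*Proof.* Suppose that some vector function $f\not\equiv0$ of bounded type is parallel to $y$ on a set $B'$ of positive measure. Let $v$ be a limit point of $f(i\eta)/|f(i\eta)|$ as $\eta\to\infty$. The hypothesis gives $Rf\equiv0$. Multiplying by $i\eta/|f(i\eta)|$ and passing to the limit yields $m(\mathbb R)v=0$.

If there is no such $f$, take $B'=B$ and any $v$. The hypothesis then forces $R\equiv0$, since otherwise $f=(R_2,-R_1)^T$ would qualify. ∎

*Proof of Theorem 3.* The density of $A_\epsilon$ is $G_\epsilon\Gamma G_\epsilon^\dagger$, and $G_\epsilon(\omega)$ is finite and invertible a.e. By Theorem 1 it suffices to prove that $E={\rm supp}\,A$ is the whole real line.

*Step 1: a selection rule.* Take a set $B$ of positive measure, bounded away from zero and infinity, on which $J_{\alpha\alpha}\ne0$. Apply Lemma 4 to $y=Je_\alpha$, and let $\nu$ be a density point of $B'$. For polynomials $O$ of degree at most two we claim
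$${\rm Sp}\,[O,q^\dagger v]\subset{\rm Sp}\,O+\nu.\tag{18}$$
For $O=\dot b$ or $\dot b^\dagger$ we claim the same, with the point zero removed from the left side.

To see this, let $\omega_*\notin{\rm Sp}\,O+\nu$. Choose a Schwartz function $\chi$ whose transform $\hat\chi(\omega)=\int\chi(s)e^{-i\omega s}ds$ is supported close to $\omega_*$, with $\hat\chi(\omega_*)\neq0$. For any $X$ put $X_\chi=\int\chi(s)X(s)\,ds$. If $\omega_*\ne0$, we can arrange that $X_\chi$ is centered.

Let $\varphi$ be supported in $B'$ and close to $\nu$. The function $s\mapsto C_X(O(s),{\rm in}[\varphi e_\alpha](s))$ contains only frequencies in ${\rm Sp}\,O+{\rm supp}\,\varphi$. Hence $C_{X_\chi}(O,{\rm in}[\varphi e_\alpha])=0$. By (9), $Ry=0$ a.e. on $B'$ near $\nu$. Lemma 4 gives
$$\langle\hat\chi(L)[O,q^\dagger v]\rangle_X=0\quad\text{for all }X.$$
Lemma 2 now excludes $\omega_*$ from ${\rm Sp}\,[O,q^\dagger v]$, which proves the claim. Taking adjoints gives the same rule for $(q^\dagger v)^\dagger$, with $-\nu$ in place of $\nu$.

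*Step 2: three commutators.* Fix one set from Lemma 4, with vector $v'$, and let $\nu'\ne\nu''$ be density points of it. Let $v$ and $\nu$ belong to any second such set. Put $p=q^\dagger v'$ and $r=v_1'\bar v_2'$, so that $|r|\le\frac12$. For the operators (12),
$$[[Q_1,p],p^\dagger]=-2(v_1+rv_2),\qquad[[Q_2,p],p^\dagger]=2(\bar rv_1+v_2).$$
At least one of these constants is nonzero, and its spectrum is $\{0\}$. Applying the selection rule three times shows that $\nu''-\nu'-\nu$ lies in ${\rm Sp}\,\dot b={\rm supp}\,A_{22}$ or in ${\rm Sp}\,\dot b^\dagger={\rm supp}\,A_{11}$. In either case
$$\nu+\nu'-\nu''\in E.$$

*Step 3: conclusion.* By Steinhaus' theorem, the differences $\nu'-\nu''$ cover a punctured neighborhood of zero. The admissible points $\nu$ are dense in the nonempty closed set $E$. So $E$ is invariant under all small translations, and $E=\mathbb R$.

For a normal solution take $\alpha=1$ and $v=v'=e_1$. The first constant is then $-2$, and the same argument applies to ${\rm supp}\,A_{11}$. ∎

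### D. Comparison with numerical spectra

The calculations of Ref. [6] were performed at $T=0.5$ and $T=1$. For any stable solution at these temperatures, Theorem 2 shows that the Mott lines have intrinsic structure of nonzero width at almost every momentum. The insulator and the superfluid differ in the amount of damping, but neither is undamped.

By Theorem 3, the region between the Hubbard bands carries weight in every subinterval. There is also no empty window around $\omega=0$ in the superfluid. This holds even though the violation of the Hugenholtz-Pines theorem [5,6] displaces the peak at $\mathbf k=0$. Approximate self-energies consisting of real poles have $\Gamma=0$ a.e. and miss both effects.

## IV. Summary

At every $U>0$ and $T>0$, each stable B-DMFT solution has a self-energy that is dissipative at almost every frequency with spectral weight. Its spectral function has no undamped quasiparticles at almost every momentum, and no gap at any momentum. The weight in peaks higher than $\Lambda$ decreases at least as $1/\ln\Lambda$.

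The results have four limitations. They concern the B-DMFT rather than the lattice model itself. An exceptional set of momenta of measure zero is not excluded in Theorem 2. The constants are not evaluated, so no numerical line width follows. Finally, we prove existence only for normal solutions at small hopping (Appendix C). For other parameters the theorems apply to every stable solution that exists.

## Appendix A: Uniform bounds

Consider one finite bath. Constants here depend only on $U,\mu,\beta,h$ and the bound in (S1). Write $\mathcal D(O)=\langle[O^\dagger,[H,O]]\rangle$ and $\|O\|_{\rm D}^2=\int_0^1{\rm Tr}(\rho^{1-\lambda}O^\dagger\rho^\lambda O)\,d\lambda$.

The Lehmann representation, with $1\le x\coth x\le1+x^2/3$ and $x\ge1-e^{-x}$, gives the standard relations [16]
$$2\|O\|_{\rm D}^2\le\|O\|^2\le2\|O\|_{\rm D}^2+\tfrac\beta6\mathcal D(O),\qquad\beta\|[H,O]\|_{\rm D}^2=\mathcal D(O),$$
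$$\beta\langle O^\dagger[H,O]\rangle\ge\langle[O^\dagger,O]\rangle.\tag{A1}$$

With $\Theta=\sum_l(\tilde V_la_l^\dagger-V_la_l)/E_l$, the equations of motion give $\Phi=\Delta(i\omega_0)q+[H,\Theta]$. Also
$$\mathcal D(\Theta_\alpha)=\sum_l|V_l|^2/E_l,\qquad\mathcal D(\Phi_\alpha)=\sum_lE_l|V_l|^2.$$
Consequently $\|\Phi_\alpha\|^2\le C(1+\langle n\rangle)$.

Next,
$$[H,b^2]=-\big(U(2n+1)-2\mu\big)b^2-2b(\Phi_1-h).$$
Inequality (A1) with $O=b^2$ therefore yields
$$2U\langle n^3\rangle\le C\langle1+n^2\rangle+C\langle1+n^3\rangle^{1/2}\|\Phi_1-h\|\le C\langle1+n^3\rangle^{2/3}.$$
So $\langle n^3\rangle\le C$ and $\|\Phi_\alpha\|\le C$.

For a polynomial $O$ of degree at most three, $[O^\dagger,[H,O]]$ consists of polynomials of degree at most six, and of polynomials of degree at most three multiplied by $\Phi_\alpha$. Thus $\|O\|$ and $\mathcal D(O)$ are bounded on $\mathcal P$.

## Appendix B: Proof of Lemma 1

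We first establish causality for a finite bath. Let $\mathbf G$ be the Green matrix of all fields $b,b^\dagger,a_l,a_l^\dagger$, and let $\mathbf S$ be their commutator matrix. The linear bath equations imply
$$\mathbf G(z)^{-1}=z\mathbf S-\mathbf h-\Sigma(z),$$
where $\mathbf h$ is the quadratic part of $H$ and $\Sigma$ acts on the impurity block. The same formula holds at $i\omega_0$.

The function $-z\mathbf G(z)$ is Herglotz and tends to $-\mathbf S$ at $i\infty$. Hence $F(z)=(z\mathbf G(z))^{-1}$ is Herglotz. Its measure has the atom $-\mathbf G(i0^+)^{-1}$ at zero. The Lehmann representation gives $0<-\mathbf G(i0^+)\le-\mathbf G(i\omega_0)$, so this atom is at least $\mathbf h+\Sigma(i\omega_0)$. Therefore $F(z)+(\mathbf h+\Sigma(i\omega_0))/z$ is still Herglotz. Its impurity block gives
$${\rm Im}\,\frac{Z(z)-Z(i\omega_0)}z\ge0.\tag{B1}$$

By (S1) and Appendix A, the positive measures $dJ/\omega$, $\omega\,dJ$, $dA/\omega$ and $\omega\,dA$ have bounded mass. Every subsequence of the baths thus has a further subsequence along which $J$ and $A$ converge, with no loss of mass. The limits are determined by the Matsubara values. Inequality (B1) and the relation $zG(z)\to\sigma_3$ at $i\infty$ survive the limit.

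Combining (B1) with (S3), we find for $|\epsilon|\le W$
$${\rm Im}\,\frac{Z(z)-\epsilon}z\ge c\,\frac{{\rm Im}\,z}{|z|^2}.\tag{B2}$$
So $-zG_\epsilon(z)$ is Herglotz, with norm at most $|z|^2/(c\,{\rm Im}\,z)$. On the imaginary axis it is $O(|z|)$ at zero and bounded at infinity. Its Herglotz representation gives (a), and its value at $z=i$ bounds the weight in $I$. Both sides of (2) are of bounded type and agree at all $i\omega_n$, so they agree everywhere.

Equation (2) is equivalent to $\Delta=\Delta_0(Z)$, where
$$\Delta_0(\zeta)=\zeta-\frac1{g(\zeta)}=\int\frac{\varrho(\epsilon)\,d\epsilon}{\zeta-\epsilon}$$
is bounded off the band. By (B2), the numerical range of $Z(z)$ lies in the half-plane ${\rm Im}[(\zeta+W)/z]>0$, which does not meet the band. Von Neumann's inequality [17] states that $\|f(Z)\|\le\sup|f|$ for $f$ analytic on such a half-plane. It bounds $G$ and $\Delta$, and (b) follows.

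Letting $z\to\omega$ in (B2) gives $\omega\Gamma\ge0$ and the contraction property. Equation (4) follows from $G^{-1}=Z-\Delta$. Finally,
$$G_\epsilon(z)=-i\int e^{i(Z(z)-\epsilon)s}ds$$
along the ray $\arg s=-\arg z$, on which $e^{i(Z(z)+W)s}$ is a contraction. Integrate against $D(\epsilon)$ and $\epsilon D(\epsilon)$, and use $\Delta G=ZG-1$. By (3), dominated convergence as $z\to\omega$ gives (5). ∎

## Appendix C: Existence of solutions

**Proposition.** *For all $U,T>0$ and $\mu$, a stable normal solution exists if $t$ is small enough.*

*Proof.* We follow the fixed-point strategy of Ref. [10], here with the exact impurity solution. Only the 11 elements are needed.

Describe a bath by a positive measure $m$, with $\Delta(z)=\int\omega\,dm/(z-\omega)$ and $\Delta(i\omega_0)=-m(\mathbb R)$. An atom $m_l$ at $\omega_l\neq0$ is a mode with $E_l=|\omega_l|$ and $|V_l|^2=|\omega_l|m_l$. We take $V_l\parallel e_1$ for $\omega_l>0$ and $V_l\parallel e_2$ for $\omega_l<0$.

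Let $\mathcal K_M$ be the compact convex set of measures on the grid $(j+\frac12)/M$, $-M^2\le j<M^2$, with $\int(1+\omega^2)\,dm\le1$. Appendix A bounds $\langle n\rangle$ on $\mathcal K_M$ and gives $-G(i\omega_0)\le\chi_*$, uniformly in $M$ and $t$. Hence $Z(i\omega_0)\le-1/\chi_*$. For $12t\chi_*<1$, inequality (B2) and Lemma 1(a) apply.

The updated hybridization is $\Delta_0(Z)=\int\varrho\,G_\epsilon\,d\epsilon$. It corresponds to the measure $m'=\int\varrho\,m_\epsilon\,d\epsilon$, where $m_\epsilon$ is $dA_\epsilon/\omega$ plus an atom at zero. The atom is chosen so that the total mass is $-G_\epsilon(i\omega_0)\le2\chi_*$. It is nonnegative by (B1).

The high-frequency expansion gives $\int\omega^2dm_\epsilon=\epsilon-\mu+2U\langle n\rangle$. Since $\int\varrho\,d\epsilon=6t^2$, we obtain
$$\int(1+\omega^2)\,dm'\le Ct^2\le\tfrac12$$
for small $t$.

Move the mass of $m'$ to the grid by linear interpolation, assigning mass outside the grid to its endpoints. This defines a continuous map of $\mathcal K_M$ into itself. It has a fixed point by Brouwer's theorem.

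As $M\to\infty$, the fixed points and their Matsubara functions converge along a subsequence. The discretization error tends weakly to zero. The limit $G(i\omega_0)$ is nonzero, since the Cauchy-Schwarz inequality gives $-G(i\omega_0)\ge1/(2U\langle n\rangle-\mu)$. Thus $\Delta=\Delta_0(Z)$ at every Matsubara frequency, and (S1)–(S3) hold. ∎
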